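\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Is geometrical optics ever exact in G\"odel and Kerr spacetimes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which wave fronts can carry an electromagnetic wave with no tail in Schwarzschild, G\"odel and Kerr spacetimes. A front is any piece of a null hypersurface transverse to the time translations. In Schwarzschild spacetime only the radial cones carry such waves. In G\"odel spacetime, and in Kerr spacetime with nonzero mass and spin, no front does. Consequently, in these two rotating spacetimes no transverse wave of real amplitude and nonzero frequency has a null wavevector on an open set, and geometrical optics does not become exact after any finite number of corrections. No symmetry, analyticity or boundary condition is imposed on the wave.
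\end{abstract}

\maketitle

\section{Introduction}

The Equivalence Principle prescribes the motion of structureless test particles. It reaches light only through the geometrical optics approximation, because a wave samples the curvature around each of its rays. One may still ask whether the ray picture is exact for some well chosen wave.

We consider test fields obeying
\begin{equation}\label{max}
\nabla^\mu F_{\mu\nu}=0\,,\qquad \nabla_{[\alpha}F_{\mu\nu]}=0\,.
\end{equation}
Let $F=dA$ and $A_\mu=\xi_\mu e^{iS}$, with $\xi_\mu$ and $S$ real, and put $K_\mu=\partial_\mu S$. The wave follows null geodesics and is transverse when
\begin{equation}\label{go}
K_\mu K^\mu=0\,,\qquad \xi_\mu K^\mu=0\,.
\end{equation}
The second condition is automatic in the Lorenz gauge.

Asenjo and Hojman \cite{AH} gave exact solutions satisfying \eqref{go} in spherically symmetric spacetimes, and particular waves with $K_\mu K^\mu\neq0$ in G\"odel and Kerr spacetimes. Linnemann and Read \cite{LR} stressed that such waves are compatible with the usual high-frequency limit. The corrections to that limit have been studied in detail \cite{Dolan,Harte,Oancea}. These works leave open whether some other wave, with another phase, satisfies \eqref{go} in the rotating spacetimes. Examples with $K_\mu K^\mu\ne0$ cannot decide this, since they exist in flat spacetime too.

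The question has a gauge invariant form. Let $\partial_t$ be the stationary Killing field. A \emph{front} is a smooth piece of a null hypersurface, however small, transverse to $\partial_t$. Transversality is automatic where $\partial_t$ is timelike. A \emph{sharp wave} is a nonzero distributional solution of \eqref{max}, defined near a front and supported on it.

Every nonzero wave satisfying \eqref{go}, with frequency $\partial_tS\ne0$, produces a sharp wave. Indeed, for $A=\xi f(S)$ the conditions \eqref{go} give
\begin{equation}
\nabla^\mu F_{\mu\nu}=f'(S)\left[\nabla^\mu(K_\mu\xi_\nu-K_\nu\xi_\mu)+K^\mu(d\xi)_{\mu\nu}\right]+f(S)\nabla^\mu(d\xi)_{\mu\nu}\,.
\end{equation}
If this vanishes for $f=e^{iS}$, both real coefficients vanish, and we may take $f=\delta(S-c)$. More generally, suppose that
\begin{equation}\label{prog}
F=e^{i\omega S}\sum_{j=0}^N(i\omega)^{-j}F_j\,,\qquad F_0\neq0\,,\quad \partial_tS\ne0\,,
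\end{equation}
with $S$ real and smooth complex $F_j$, solves \eqref{max} for $N+2$ different values of $\omega$. Then the equations hold order by order in $\omega$, so $K$ is null and $\sum_jF_j\,\delta^{(N-j)}(S-c)$ is a sharp wave. These are the progressing waves of finite order \cite{Fr}, for which geometrical optics is exact after $N$ corrections.

The purpose of this work is to prove the following statement.

\medskip
\noindent\emph{In Schwarzschild spacetime with $M\neq0$, sharp waves exist locally on the radial cones and on no other front. In G\"odel spacetime, and in Kerr spacetime with $Ma\neq0$, there are no sharp waves.}
\medskip

\noindent Thus no open set of the two rotating spacetimes admits a wave of the form \eqref{prog}, or a nonzero wave of nonzero frequency satisfying \eqref{go}. The non-null behavior found in Ref.~\cite{AH} for particular solutions is unavoidable.

\section{Electromagnetic waves near caustics}

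We first reduce the problem to a question about null geodesics.

\emph{Transport equations.} The components of a Maxwell field obey $\cD F=0$, where $\cD$ is $g^{\mu\nu}\partial_\mu\partial_\nu$ plus matrix terms of lower order built from the metric. Write the front as $S\equiv t-T(\mathbf x)=0$. A distribution supported on it has locally the form \cite{Ho}
\begin{equation}
F=\sum_{j=0}^NF_j(\mathbf x)\,\delta^{(N-j)}(S)\,.
\end{equation}
The $F_j$ are smooth. Indeed, the wave front set of a solution consists of null covectors and is invariant under the geodesic flow \cite{Ho,De}. The only null geodesics contained in a null hypersurface are its generators. Hence the wave front set contains only multiples of $dS$, and the moments $\int S^jF\,dt$ are smooth.

We may pass to smaller open pieces of the front at will. We therefore assume $F_0\ne0$ and stay away from axes and horizons. The equation $\cD F=0$ becomes
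\begin{equation}\label{tr}
\cT F_0=0\,,\qquad \cT F_{j+1}=-\cD F_j\quad(0\le j<N)\,,\qquad \cD F_N=0\,.
\end{equation}
Here $\cT=2V+g^{\mu\nu}\partial_\mu\partial_\nu S+(\text{a matrix linear in }K)$, and $V=K^i\partial_i$ is tangent to the rays, that is, to the spatial projections of the generators.

\emph{Complex rays.} Let $\mathbf x=\pi(\lambda,u)$ be the ray map of the front, where $\lambda$ runs along the rays and $u=(u^1,u^2)$ labels them. Let $J$ be its Jacobian. We continue $\pi$ in $\lambda$ along complex paths on which the complexified metric is regular. We say that the front \emph{terminates along a ray} $\gamma$ if the transport equations in \eqref{tr} have a solution with $F_0\neq0$ and $\cD F_N=0$ on $\gamma$. A sharp wave makes its front terminate along all its rays. This notion has three elementary properties.

(a) On $\gamma$, the value of $\cD F_N$ depends on only finitely many Taylor coefficients of the data defining the front and of the initial values of the $F_j$. We may replace these data by Taylor polynomials, and so take the front and the amplitudes to be holomorphic.

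(b) Termination persists along every complex continuation of $\gamma$. The transport equations are linear ordinary differential equations in $\lambda$, whose coefficients are holomorphic except at the isolated zeros of $J$.

(c) Let $\gamma_v$ be a connected holomorphic one-parameter family of rays of a holomorphic front. If the front terminates, with fixed $N$, along uncountably many $\gamma_v$, then it does so along all but countably many. Indeed, $\cD F_N=0$ on $\gamma_v$ is a linear system, holomorphic in $v$, for the finitely many Taylor coefficients of the initial values. It has a solution with $F_0\neq0$ exactly when adding the equations $F_0=0$ raises its rank. Both ranks are constant off a discrete set.

\emph{Folds.} A point of a complex ray is a \emph{fold} if
\begin{equation}
J=0\,,\qquad \partial_\lambda J\neq0\,,\qquad \eta J\neq0\,,
\end{equation}
where $\eta$ spans the kernel of $d\pi$. This condition involves only the $2$-jet of $\pi$. If holomorphic ray maps converge to one with a fold on a given ray, then by Hurwitz's theorem they eventually have a fold on that ray.

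The next property expresses the fact that the Airy expansion at a caustic \cite{Lu} never ends.

(d) \emph{A front cannot terminate along a ray that has a fold.}

To prove it, use the normal form of a fold \cite{AGV}. There are spatial coordinates $(\rho,w^1,w^2)$ in which the ray map is $(\zeta,w)\mapsto(\zeta^2,w)$. The condition $\partial_\lambda J\neq0$ says that $\nu\equiv V\zeta\neq0$. Both $S$ and $K_\mu$ are holomorphic in $(\zeta,w)$, and $\partial_\zeta S=2\zeta K_\rho$. Therefore $S=S_0+\zeta^3S_1$, with $S_0$ and $S_1$ holomorphic in $(t,\rho,w)$.

Put $\kappa=g^{\rho\rho}$. The part of the identity $2\zeta\nu=g^{\rho\mu}K_\mu$ that is odd in $\zeta$ gives $\nu=\frac34S_1\kappa$ at $\zeta=0$. Hence $\kappa\ne0$, and $g^{\mu\nu}\partial_\mu\partial_\nu S-\nu/\zeta$ is holomorphic. It follows that $\zeta^{1/2}\cT\zeta^{-1/2}$ is $2V$ plus a holomorphic matrix. Thus $F_0=\zeta^{-1/2}b_0$, with $b_0$ holomorphic and nonzero at the fold.

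Let $\cR$ be the space of polynomials in $\log\zeta$ with holomorphic coefficients. Suppose that $F_j\in\zeta^{-\ell}(b_j+\zeta\cR)$, with $\ell=3j+\frac12$ and $b_j$ holomorphic. Since $\partial_\rho=(2\zeta)^{-1}\partial_\zeta$,
\begin{equation}\label{pole}
\cD F_j\in\zeta^{-\ell-4}\left[\tfrac14\ell(\ell+2)\kappa\, b_j+\zeta\cR\right].
\end{equation}
Integrate the next transport equation along the rays, using a holomorphic integrating factor. This gives $F_{j+1}$ the same form, with $\ell+3$ in place of $\ell$ and
\begin{equation}
b_{j+1}=\frac{\ell(\ell+2)\kappa}{24(j+1)\nu}\,b_j\qquad\text{at }\zeta=0\,.
\end{equation}
Constants of integration contribute only at order $\zeta^{-1/2}$. So no $b_j$ vanishes at the fold, and by \eqref{pole} $\cD F_N$ cannot vanish on the ray. This proves (d).

\emph{Envelopes.} In G\"odel and Kerr spacetimes the eikonal equation has a complete integral $\cS(x;I)$ depending on two constants $I$. By Jacobi's theorem, $I$, $\beta=\partial_I\cS$ and $\beta_0=\cS$ are constant on each null geodesic, and they serve as its labels.

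On an open piece of a front, the map to the $I$-plane has constant rank $k\in\{0,1,2\}$. Let $I(s)$, $s\in\mathbb R^k$, be its image. Since $d_x\cS$ is normal to the front, $d\beta_0=\beta\cdot dI$ on it. Hence $\beta_0=G(s)$ for some function $G$, and the front is a piece of the envelope
\begin{equation}\label{env}
\Psi=\partial_s\Psi=0\,,\qquad \Psi=\cS(x;I(s))-G(s)\,.
\end{equation}
For $k=0$ we call the front \emph{separated}. Away from turning points of the separated motion, $J$ is a nonvanishing multiple of $\det\partial_s^2\Psi$. A simple zero of this determinant on a ray is a fold when $\partial_s^3\Psi(\eta,\eta,\eta)\ne0$, where $\eta$ is the null vector of the Hessian.

A strongly sheared front inherits the folds of a separated one:

(e) \emph{Let $G_n(s)$ be holomorphic near $s=0$. Assume that $G_n(0)$ and $\partial_sG_n(0)$ converge, and that $G_n/n$ converges uniformly to a function with nondegenerate Hessian $\mathsf H$ at $0$. Let $\gamma_n$ be a ray with $s=0$ of the envelope defined by $G_n$, with labels converging to those of a ray $\gamma$. If the separated front through $\gamma$ has a fold on $\gamma$, then for large $n$ the $n$th envelope has a fold on $\gamma_n$.}

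To see this, complete $s$ to coordinates $(s,s')$ on the $I$-plane, with the image at $s'=0$. The rays of the $n$th envelope have $\beta_0=G_n(s)$, $\beta_s=\partial_sG_n(s)$ and arbitrary $\beta_{s'}$. Put $s=\hat s/n$. Then, locally uniformly,
\begin{equation}
I\to I(0)\,,\qquad\beta_0\to\lim G_n(0)\,,\qquad \beta_s\to\lim\partial_sG_n(0)+\mathsf H\hat s\,.
\end{equation}
As $\mathsf H$ is invertible, the limit is a regular parametrization of the rays of the separated front. The ray maps therefore converge, and the fold persists.

\section{Electromagnetic waves in Schwarzschild spacetime}

Let $r_*$ be the tortoise coordinate. The solution of Ref.~\cite{AH},
\begin{equation}\label{rad}
A=\cos\theta\,f(t\mp r_*)\,d\phi\,,
\end{equation}
is valid off the axis for any profile $f$. With $f=\delta$ it is a sharp wave on a radial cone.

Now take a piece of a front with nonzero angular momentum. Scale that momentum to one, and let $\lambda$ be the angle travelled. We may assume $\partial_rT\ne0$, since the eikonal equation has no solution independent of $r$. Label the rays by the points $u$ of a sphere $r=r_0$, and let $T_0$ be the restriction of $T$ to it. The ray through $u$ has energy $E=1/|\nabla T_0|$ and projects to the great circle with initial velocity $\mathbf e=E\nabla T_0$. Its radial motion obeys
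\begin{equation}\label{cubic}
\left(\frac{d r^{-1}}{d\lambda}\right)^2=E^2-r^{-2}+2Mr^{-3}\,.
\end{equation}
This cubic in $1/r$ has no triple zero, so it has a simple zero. That zero is neither $0$ nor $1/2M$, and the ray reaches it at some complex $\lambda_*$.

Consider a ray map of the form
\begin{equation}\label{model}
(\lambda,\hat s,v)\mapsto\big(r(\lambda),\,\Gamma(\lambda+\Theta+c\hat s,v)\big)\,,\qquad c\neq0\,,
\end{equation}
where $\Gamma(\cdot,v)$ is a family of great circles whose normal Jacobi field $j$ is not identically zero. Its Jacobian is $c\,\dot r\,j$, and at $\lambda_*$ the kernel is $c\partial_\lambda-\partial_{\hat s}$. So, except for a discrete set of $\Theta$, the ray $\hat s=v=0$ has a fold at $\lambda_*$.

If $E$ is constant on an open piece, the integral curves of $\mathbf e$ are great circles. The ray map then has the form \eqref{model}, and $\Theta$ is varied by choosing the ray. Hence some ray has a fold.

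Otherwise we may use $u=(E,v)$ as labels. Away from the degenerate values of $E$, the function $r(\lambda;E)$ is elliptic and has a real period $\tau(E)$. This period is not constant, because rescaling \eqref{cubic} shows that its analytic continuation to large $E$ is $O(E^{-1/3})$. Choose $E_0$ with $\tau'(E_0)\neq0$ and $\tau(E_0)/\pi$ irrational. Follow the rays over $n$ periods and put $E=E_0+\hat s/n$. Along a subsequence, $n\tau(E_0)$ tends modulo $2\pi$ to any prescribed real $\Theta$. The ray maps then converge to \eqref{model}, with $c=\tau'(E_0)$.

It remains to check that $j\not\equiv0$ for the great circles with $E=E_0$. If $j(0)=0$, then $\partial_v$ is parallel to $\mathbf e$. In that case $j'(0)$ is a nonzero multiple of $\nabla^2T_0(\mathbf e,\mathbf e^\perp)=\mathbf e^\perp\cdot\nabla|\nabla T_0|$. This does not vanish, since $dE\neq0$ and $dE(\mathbf e)=0$. Again some ray has a fold.

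By (d), therefore, a sharp wave in Schwarzschild spacetime can only be supported on radial cones.

\section{Electromagnetic waves in G\"odel spacetime}

In suitable units the metric is
\begin{equation}
ds^2=-(dt+e^xdy)^2+dx^2+\tfrac12e^{2x}dy^2+dz^2\,.
\end{equation}
Since $\partial_t$ is timelike, every null hypersurface is a front. A complete integral, with $I=(q,p)$, is
\begin{equation}\label{eikG}
\cS=-t+qy+pz+W(x;q,p)\,,\qquad W_x^2=1-p^2-2(1+qe^{-x})^2\,.
\end{equation}
We may assume $\partial_xT\ne0$. Otherwise $q$ and $p$ would be independent of $x$, and the right side of the last equation would vanish on an interval, which is impossible for real $p$. Thus $\sigma=\sqrt{1-p^2}>0$, and the rays can be parametrized by an angle $\vartheta$,
\begin{equation}
\sqrt2\,(1+qe^{-x})=\sigma\cos\vartheta\,,\qquad W_x=\sigma\sin\vartheta\,,\qquad
\partial_x\vartheta=-q\,\partial_q\vartheta=-\frac{\sqrt2-\sigma\cos\vartheta}{\sigma\sin\vartheta}\,.
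\end{equation}
Fix $W=0$ at $\vartheta=0$, so that $qW_q=-W_x$. Over one period along the ray, $W$ increases by
\begin{equation}
\Pi(p)=\int_0^{2\pi}\frac{\sigma^2\sin^2\vartheta\,d\vartheta}{\sqrt2-\sigma\cos\vartheta}=2\pi\left(\sqrt2-\sqrt{1+p^2}\right),\qquad \Pi''\neq0\,.
\end{equation}
After $n$ periods, the front is the envelope \eqref{env} with $G$ replaced by $G-n\Pi$. Translations of $t$ and $z$ do not affect folds, and they allow us to subtract from $\Pi$ its tangent line at the chosen ray.

A separated front has the ray map $(\vartheta,y,z)\mapsto(x(\vartheta),y,z)$, so it has a fold at each turning point $\sin\vartheta=0$. This settles $k=0$. If $k=1$ and $dp/ds\neq0$, the Hessian in (e) is $-\Pi''(dp/ds)^2\ne0$, and there is again a fold.

For the remaining fronts we compute
\begin{equation}\label{Wqq}
q^2W_{qq}=\frac{\sigma-\sqrt2\cos\vartheta}{\sin\vartheta}\,,\qquad
q\,\partial_q\!\left(q^2W_{qq}\right)=\frac{(\sqrt2-\sigma\cos\vartheta)^2}{\sigma\sin^3\vartheta}\,.
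\end{equation}
The first function has $\vartheta$-derivative $(\sqrt2-\sigma\cos\vartheta)/\sin^2\vartheta>0$. It increases from $-\infty$ to $+\infty$ on each of $(0,\pi)$ and $(\pi,2\pi)$. Hence $\Psi_{qq}=W_{qq}-G_{qq}$ has one simple zero in each interval. The second function in \eqref{Wqq} has opposite signs at these two zeros, while the contribution of $G$ is the same at both. So $\Psi_{qqq}\neq0$ at one of them at least.

If $k=1$ and $p$ is constant, we take $s=q$, and that zero is a fold. If $k=2$, we take $s=(q,p)$ and follow the ray for $n$ periods, so that $\Psi$ becomes $\Psi_n=\Psi+n\Pi(p)$. Near the same zero,
\begin{equation}
\frac{\det\partial_s^2\Psi_n}{n\Pi''}=\Psi_{qq}+O(n^{-1})\,,\qquad \eta=\big(1,O(n^{-1})\big)\,,\qquad
\partial_s^3\Psi_n(\eta,\eta,\eta)=\Psi_{qqq}+O(n^{-1})\,.
\end{equation}
For large $n$ there is a fold.

Every front thus develops a fold, and by (d) G\"odel spacetime admits no sharp wave.

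\section{Electromagnetic waves in Kerr spacetime}

\emph{Separation of variables.} Let $M\neq0$ and $a\neq0$. Starting from Boyer--Lindquist coordinates, define
\begin{equation}
y_1=r\,,\quad y_2=ia\cos\theta\,,\quad \Sigma=y_1^2-y_2^2\,,\quad \Delta_j(y)=y^2-2M_jy+a^2\,,\quad M_1=M\,,\quad M_2=0\,.
\end{equation}
The complexified metric is regular where the $y_j$ are finite and $\Sigma\Delta_1\Delta_2\neq0$. For a null covector put $E=-p_t$, $L=p_\phi$, $B=a^2E-aL$ and $P(y)=Ey^2+B$. On a front $E\ne0$. Carter's constant \cite{Ca} is
\begin{equation}\label{carter}
\mathcal C=\frac{P(y_j)^2}{\Delta_j}-\Delta_jp_j^2\quad(j=1,2)\,,\qquad
\mathcal C=p_\theta^2+\frac{(L-aE\sin^2\theta)^2}{\sin^2\theta}\,.
\end{equation}

We may assume $\partial_rT\neq0$ and $\partial_\theta T\neq0$. Indeed, if $T$ were independent of one $y_j$, the ratios $L/E$ and $\mathcal C/E^2$ would be too, by \eqref{carter} for the other index. The quartic $P^2-\mathcal C\Delta_j$, with leading coefficient $E^2$, would then vanish on an interval. In particular $\mathcal C>0$, and we normalize $\mathcal C=1$.

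With $I=(E,B)$, a complete integral is
\begin{equation}
\cS=E(a\phi-t)-\frac{B\phi}a+W_1+W_2\,,\qquad W_j=\int^{y_j}\frac{\sqrt{R_j}}{\Delta_j}\,dy\,,
\end{equation}
where
\begin{equation}
R_j=P^2-\Delta_j=ey^4+fy^2+2M_jy+h\,,\qquad e=E^2\,,\quad f=2EB-1\,,\quad h=B^2-a^2\,.
\end{equation}
Translations of $t$ and $\phi$ add to $G$ an arbitrary linear function of $I$. For variations along straight lines in the $I$-plane, with $\delta P=\delta E\,y^2+\delta B$, we have
\begin{equation}\label{dW}
\delta W_j=\int\frac{P\,\delta P\,dy}{\Delta_j\sqrt{R_j}}\,,\qquad
\delta^2W_j=-\int\frac{(\delta P)^2dy}{R_j^{3/2}}\,,\qquad
I\cdot\partial_IW_j-W_j=\int\frac{dy}{\sqrt{R_j}}\equiv\lambda_j\,.
\end{equation}
Each $y_j$ is a meromorphic function of $\lambda_j$. Along a ray the \emph{phase} $\lambda_1+\lambda_2=I\cdot\beta-\beta_0$ is constant, and $\lambda=\lambda_1$ is the Mino time \cite{Mino}.

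\emph{Separated fronts.} One of the $R_j$ always has a simple zero at which $\Delta_j\ne0$. To see this, note that $R_2=-a^2p_\theta^2\sin^2\theta<0$ on the real front. As a quadratic in $y^2$ with positive leading coefficient, $R_2$ therefore has two distinct zeros. If $h\neq0$, both are nonzero and at most one equals $-a^2$. If $h=0$, then $y=0$ is a simple zero of $R_1$, and $\Delta_1(0)=a^2$.

A separated front has the ray map $(\lambda_1,\lambda_2,\phi)\mapsto(y_1(\lambda_1),y_2(\lambda_2),\phi)$. Go to the turning point just found. Except for a discrete set of phases, the metric is regular there and the other coordinate is not at a turning point. The point is then a fold. We call these phases \emph{generic}. The phase takes a continuum of values on any piece of a separated front, so the case $k=0$ is settled.

\emph{Fronts of rank one with $I$ and $dI/ds$ independent.} Write $\delta I=dI/ds$ and $d^2I/ds^2=\alpha I+\alpha_1\delta I$. Let $\Pi(I)$ be the increment of $W_j$ around a loop on the Riemann surface of $\sqrt{R_j}$. By \eqref{dW},
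\begin{equation}\label{per}
\left(\frac{d^2}{ds^2}-\alpha_1\frac d{ds}-\alpha\right)\Pi=\oint\frac{\alpha R_j-(\delta P)^2}{R_j^{3/2}}\,dy\,.
\end{equation}
We claim that this is nonzero for some $s$, some $j$ and some loop.

Suppose not. Both differentials are then exact for every $s$. The surfaces are connected, because neither $R_j$ is a perfect square. So the primitives can be written as $Q/\sqrt{R_j}$, with $Q$ rational in $y$. The function $Q$ is regular at the simple zeros of $R_j$, and it is $O(y^2)$ at infinity.

It is also regular at a multiple zero $y_0$. After shrinking the interval of $s$, the multiplicity $m$ is constant, and $m\le3$ by the form of the $R_j$. Differentiating $R_j(y_0)=0$ in $s$ gives $P\,\delta P=0$ at $y_0$. If $P(y_0)$ vanishes on an interval, then $y_0$ is a fixed double zero of $\Delta_j$. In either case $\delta P(y_0)=0$ on a subinterval, and there $Q=O((y-y_0)^{3-m})$.

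Hence $Q=Q_2y^2+Q_1y+Q_0$, with coefficients depending on $j$, and exactness reads
\begin{align}
\alpha R_j-(\delta P)^2={}&-eQ_1y^4+(fQ_2-2eQ_0)y^3+3M_jQ_2y^2\nonumber\\
&+(2hQ_2+M_jQ_1-fQ_0)y+hQ_1-M_jQ_0\,.
\end{align}
For $j=2$, the $y^2$ terms give $\alpha f=2\,\delta E\,\delta B$. For $j=1$, the terms in $y^2$, $y^3$ and $y$ then give in turn $Q_2=0$, $Q_0=0$ and $Q_1=2\alpha$. The other two terms give
\begin{equation}
(\delta E)^2=3\alpha e\,,\qquad (\delta B)^2=-\alpha h\,.
\end{equation}
Since $\delta I\ne0$, both $\alpha$ and $\delta E$ are nonzero. Thus, along the curve,
\begin{equation}
f^2+12eh=0\,,\qquad (\delta E,\delta B)\propto(6E^2,f)\,.
\end{equation}
Differentiating the first relation in this direction gives $8Ef(4EB+1)=0$. So $EB$ is constant, and hence so are $f$ and $eh=(EB)^2-a^2E^2$. Therefore $E$ is constant, which contradicts $\delta E\neq0$. The claim is proved.

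Put $s=0$ at a point where \eqref{per} is nonzero, and make $I(s)$ and $G(s)$ polynomial by (a). On the locus $s=0$ of the front, Eqs.~\eqref{env} determine $t$ and $\phi$, while $y_1$ and $y_2$ are free. Hold one of them fixed, and take the other $n$ times around the loop, avoiding the isolated zeros of $J\,\Sigma\Delta_j$. The phase varies, so this is a family of rays as in (c).

It follows that the envelope defined by $G-n\Pi$ terminates along all but countably many of its rays with $s=0$. By a translation we replace $\Pi$ by a function $\tilde\Pi(s)$ with $\tilde\Pi(0)=\tilde\Pi'(0)=0$. Then $\tilde\Pi''(0)$ is the nonzero number \eqref{per}. Choose a generic phase that is not exceptional for any $n$. By (e), the corresponding ray has a fold for large $n$, which contradicts (d).

\emph{The remaining fronts.} Now either $k=2$, or the image is a segment of a line through $I=0$. In both cases the image contains a segment $\mu I$, with real $\mu$ near $1$, and we take $s$ to be affine in $I$.

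For small complex $\mu\neq0$, two zeros of $R_j$ lie near those of $\Delta_j$, and the other two are close to $\pm1/(\mu E)$. They are all simple, except on the line $P(M)=0$ when $a^2=M^2$. For $k=2$ we avoid that line.

Off the line, and apart from isolated $\mu$, both $y_j(\lambda_j)$ are elliptic, with real and imaginary periods. On it, $R_1=(y-M)^2[E^2(y+M)^2-1]$, and a loop around $y=M$ gives $y_1$ a real or imaginary period. In all cases we can choose nonzero periods $\tau_j=\oint_{c_j}dy/\sqrt{R_j}$ whose ratio is real. Define the quadratic form
\begin{equation}\label{H}
H(\delta I)=\frac1{\tau_1}\oint_{c_1}\frac{(\delta P)^2dy}{R_1^{3/2}}-\frac1{\tau_2}\oint_{c_2}\frac{(\delta P)^2dy}{R_2^{3/2}}\,.
\end{equation}
Its value on the radial vector is $H(I)=-\mu\,\partial_\mu\log(\tau_1/\tau_2)$. We claim that neither $H(I)$ nor $\det H$ vanishes identically on the segment.

Continue $H$ analytically to small $\mu$. A circle separating the two large zeros of $R_j$ from the others lifts to a cycle $c^0$, which is the vanishing cycle at $\mu=0$. By the Picard--Lefschetz formula \cite{AGV}, a circuit of $\mu$ around $0$ replaces $c_j$ by $c_j+d\,(c_j\cdot c^0)\,c^0$, with a nonzero integer $d$. If $c_j\cdot c^0=0$, then $c_j$ is a multiple of $c^0$. On the exceptional line, $c_1$ is already such a multiple. Under repeated circuits, therefore, $H$ tends to the form $H^0$ obtained by using $c^0$ in both terms of \eqref{H}. It suffices to prove the claim for $H^0$.

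On the circle we can expand in $P^2/\Delta_j$. Let $[\,\cdot\,]$ denote the coefficient of $1/y$ at infinity, and absorb $\mu$ into $E$ and $B$. Then
\begin{equation}
\frac{\oint_{c^0}y^{2l}R_j^{-3/2}dy}{\oint_{c^0}R_j^{-1/2}dy}=-\frac{N_l}Z\,,\quad
N_l=\Big[y^{2l}\Delta_j^{-3/2}\big(1-P^2/\Delta_j\big)^{-3/2}\Big],\quad
Z=\Big[\Delta_j^{-1/2}\big(1-P^2/\Delta_j\big)^{-1/2}\Big].
\end{equation}
We have $\Delta_j^{-b}=y^{-2b}(1+2bM_j/y+C_b/y^2+\dots)$, with $C_b=2b(b+1)M_j^2-ba^2$. This gives
\begin{align}
Z&=1+\tfrac12(E^2C_{3/2}+2EB)+O(\mu^4)\,,& N_2&=C_{3/2}+O(\mu^2)\,,\nonumber\\
N_1&=1+\tfrac32(E^2C_{5/2}+2EB)+O(\mu^4)\,,& N_0&=\tfrac32E^2+\tfrac{15}8(E^4C_{7/2}+4E^3B)+O(\mu^6)\,.
\end{align}
Subtracting the case $j=2$ from the case $j=1$, we find
\begin{equation}\label{H0}
H^0(\delta I)=-\tfrac{15}{16}M^2\left(8\,(\delta E)^2+48E^2\,\delta E\,\delta B+57E^4(\delta B)^2\right),
\end{equation}
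with relative error $O(\mu^2)$ in each coefficient. Hence
\begin{equation}
H^0(I)=-\tfrac{15}2M^2E^2+O(\mu^4)\,,\qquad \det H^0=-\tfrac{3375}{32}M^4E^4+O(\mu^6)\,,
\end{equation}
and the claim follows. The first value corresponds to $\tau_1/\tau_2=1+\frac{15}4M^2E^2+\dots$, the familiar second-order deflection of light.

We can now choose a ray, labelled $s=0$, for which $H$ is nondegenerate on the tangent space of the image and $\tau_1/\tau_2$ is irrational. Follow it for a Mino time $n\tau_1=m_n\tau_2+\Theta_n$, with $m_n$ an integer and $\Theta_n$ bounded. If $\Pi_j$ is the increment of $W_j$ over $c_j$, then $W_1+W_2$ changes by $n\Pi_1-m_n\Pi_2$.

Detours around singular points add only a linear function of $I$. Indeed, the $I$-derivatives of $W_j$ of order two and higher are integrals in $\lambda_j$ of rational functions of $y_j$. These functions have poles only at turning points, about which they are even, so they have no residues. The last identity in \eqref{dW} excludes a constant term.

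The continued front is therefore, up to a translation, the envelope defined by
\begin{equation}
G_n=G-(n\Pi_1-m_n\Pi_2)+I\cdot\partial_I(n\Pi_1-m_n\Pi_2)\big|_{I(0)}\,,
\end{equation}
where the derivative is evaluated at $I(0)$. By \eqref{dW}, $G_n(0)=G(0)+\Theta_n$ and $\partial_sG_n(0)=\partial_sG(0)$, while $G_n/n$ converges to a function with Hessian $\tau_1H$. The continued ray has its original label $\beta$, and its phase is shifted by $-\Theta_n$. Since $\tau_1/\tau_2$ is irrational, we can choose a subsequence along which the phase tends to a generic value. By (e) the ray has a fold, which contradicts (d).

All cases are covered, so Kerr spacetime admits no sharp wave when $Ma\neq0$. Both conditions are needed, as shown by \eqref{rad} for $a=0$ and by plane waves for $M=0$.

\section{Discussion}

DeWitt and Brehme \cite{DB} showed that the Maxwell Green function in curved spacetime generally has a tail, and the theory of Huygens' principle \cite{Gu} asks when it vanishes. Its presence does not exclude individual waves without tails, as \eqref{rad} shows. Such waves were studied by Friedlander \cite{Fr47} in flat spacetime, and by Kundt and Newman \cite{KN} for separated equations in two variables. Aretakis \cite{Ar} treated the related conservation laws on null hypersurfaces for the scalar equation. He showed that first-order laws are absent for generic metrics, and analyzed higher orders in spherical symmetry.

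The case $N=0$ of our result is classical. The field is then null, so its rays are shear-free \cite{Ro} and therefore principal \cite{GS}, and the principal congruences of G\"odel and Kerr spacetimes twist. That argument does not decide the question posed by \eqref{go}, because such waves have $N=1$ in general. The field \eqref{rad}, for instance, is not null. To our knowledge, the result for arbitrary fronts and arbitrary $N$ is new. Two of the tools have precedents in other problems: complex singularities are used to obstruct termination for Huygens potentials \cite{CFV}, and degenerate fibers are used to prove nondegeneracy of frequency maps \cite{Kn}.

The nonexistence proofs use only the principal part of $\cD$ and the fact that its stationary coefficients continue holomorphically with the metric. They therefore apply equally to scalar fields of any mass and to linearized gravity in harmonic gauge. They also locate the tail. If a term $F_{N+1}$ times a step function of $S$ is added to an impulsive wave, then $\cT F_{N+1}=-\cD F_N$. In the rotating spacetimes $F_{N+1}$ cannot vanish on any open piece of the front where $F_0\neq0$, so the tail starts immediately behind it.

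The result has definite limits. It gives no lower bound on the size of the tail, and it implies no superluminal signal. It does not cover null hypersurfaces tangent to $\partial_t$, which occur in Kerr spacetime only where $\partial_t$ is not timelike, and which include the horizons. At a single frequency it concerns real amplitudes only, since with a complex amplitude any phase can be factored out of any field. Finally, Robinson's null fields \cite{Ro} do carry energy along the twisting principal congruences, which are not orthogonal to any front.

In conclusion, the contrast observed by Asenjo and Hojman holds for all wave fronts. Around a nonrotating mass, exactly the radial cones can carry light with no tail. In G\"odel spacetime, and around a Kerr black hole with any nonzero spin, no front can.

\end{document}
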